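\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\bf Continuity of the saturation for two-phase flow in heterogeneous porous media, and its failure for critical sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the flow of two immiscible incompressible fluids through a porous medium whose porosity and permeability are merely measurable. We prove that the saturation of every weak solution is continuous, in every dimension and however fast the capillary diffusivity degenerates, provided that the sources are bounded in $L^p$ for some $p>N/2$. This answers a question going back to Alt and DiBenedetto. The condition on $p$ is sharp. For $p=N/2$ we construct a self-similar front with two interfaces which collapses to a point, where the saturation jumps from $0$ to $1$. In the plane, the same front is produced by a point well operating at a constant rate.
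\end{abstract}

\section{Introduction}

This paper concerns the regularity of the saturation in the system of two-phase flow
\begin{equation}\label{system}
\left\{\begin{array}{l}
\Phi\,\partial_t s+\dv\big(f(s)V-K\nabla\varphi(s)+b(x,s)\big)=h,\\[1mm]
\dv V=q,\qquad V=-\lambda(s)K\nabla P+e(x,s),
\end{array}\right.
\qquad \varphi(s)=\int_0^s a(z)\,dz,
\end{equation}
posed in $\Omega\times(0,T)$, where $\Omega\subset\mathbb R^N$ is open and bounded and $N\ge2$. The unknowns are the saturation $s\in[0,1]$ of one of the fluids and the global pressure $P$. The porosity $\Phi(x)$ and the permeability matrix $K(x)$ describe the rock. Further, $V$ is the total velocity, $\lambda$ the total mobility and $f$ the fractional flow, while $b,e$ account for gravity and $q,h$ for injection and production.

System (\ref{system}) is the standard model for the displacement of oil by water \cite{CJ}. In terms of the mobilities $\lambda_1,\lambda_2$ of the fluids and the capillary pressure $p_c$,
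\begin{equation}\label{physical}
\lambda=\lambda_1+\lambda_2,\qquad f=\frac{\lambda_1}{\lambda},\qquad a=\frac{\lambda_1\lambda_2}{\lambda}\,|p_c'|.
\end{equation}
An absent fluid has no mobility, so the diffusivity $a$ vanishes both at $s=0$ and at $s=1$. The rates at which it vanishes are known only empirically. Moreover, $\Phi$ and $K$ are discontinuous in real formations. We therefore assume only that, for some $\Lambda\ge1$, the coefficients are Borel functions with
\begin{align}
&\Lambda^{-1}\le\Phi\le\Lambda,\qquad |K|\le\Lambda,\qquad Ky\cdot y\ge\Lambda^{-1}|y|^2\quad(y\in\mathbb R^N),\label{H1}\\
&\Lambda^{-1}\le\lambda\le\Lambda,\qquad |f|+|b|+|e|\le\Lambda,\label{H2}\\
&0<a\le1\quad\mbox{a.e. in }(0,1).\label{H3}
\end{align}
Any other upper bound for $a$ can be absorbed into $K$ and $\lambda$.

A \emph{weak solution} is a pair $(s,P)$ which satisfies (\ref{system}) in distributions and has
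\[
0\le s\le1,\qquad \varphi(s),P\in L^2(0,T;H^1(\Omega)),\qquad P\in L^\infty(0,T;L^2(\Omega)).
\]
It satisfies the \emph{no-flow condition} if the weak formulations also hold for test functions which do not vanish on $\partial\Omega$.

Alt and DiBenedetto \cite{AD} constructed weak solutions in inhomogeneous media. They proved that $s$ is continuous if the degeneracy of $a$ at one of the two end points is at most logarithmic. Whether continuity holds without such a restriction became a recurring question; see the surveys \cite{Di97,DUV}. Degeneracies of power type lead to H\"older continuity \cite{Urbano,Yeh}. DiBenedetto, Gianazza and Vespri \cite{DGV} allowed an arbitrary degeneracy at the end points for the system with principal part $\dv(a(s)\nabla s)$.

Related results are available for the scalar equation without transport and pressure. DiBenedetto and Vespri \cite{DV} treated a general nonlinearity, either with $N=2$ or with the Laplacian as principal part. For measurable coefficients in higher dimensions, Gianazza and Vespri \cite{GV} and Gianazza and Liao \cite{GL1,GL2} treated nonlinearities with isolated singular values. To our knowledge, no published result covers the coupled system under (\ref{H1})--(\ref{H3}).

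The following two theorems give the answer in this generality and locate the exact point at which it changes.

\begin{theorem}\label{thm-cont}
Assume (\ref{H1})--(\ref{H3}), and let $q,h\in L^\infty(0,T;L^p(\Omega))$ with $p>N/2$. Then the saturation of every weak solution has a representative which is continuous in $\Omega\times(0,T]$. On a compact subset, the modulus of continuity of $\varphi(s)$ depends only on $N$, $p$, $\Lambda$, the distance to the parabolic boundary, and
\[
M=\|P\|_{L^\infty L^2}+\|q\|_{L^\infty L^p}+\|h\|_{L^\infty L^p}.
\]
If $\Omega$ is Lipschitz and the no-flow condition holds, then $s$ is continuous in $\overline\Omega\times(0,T]$.
\end{theorem}

\begin{theorem}\label{thm-jump}
Let $\Phi=1$, $K=\mathrm{Id}$ and $b=e=0$. Assume (\ref{H2}) and (\ref{H3}), let $f$ be continuous with $f(0)=0$ and $f(1)=1$, and suppose that for some $\beta\in(0,1]$,
\begin{equation}\label{piston}
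z-f(z)\ge\beta z(1-z)\quad\mbox{on }[0,1],\qquad I:=\int_0^1\frac{a(z)}{z(1-z)}\,dz<\infty.
\end{equation}
For every $R>0$ with $R^2\ge18NI/\beta^2$, there are $0<\xi_0<1<\xi_1$ and a continuous nondecreasing function $S$, equal to $0$ on $[0,\xi_0]$ and to $1$ on $[\xi_1,\infty)$, such that
\begin{equation}\label{similarity}
s(x,t)=\begin{cases}S(\xi),&t<0,\\ 1,&t\ge0,\end{cases}
\qquad \xi=\Big(\frac{|x|}{R\sqrt{-t}}\Big)^N,
\end{equation}
is the saturation of a weak solution in $\Omega\times(-1,1)$, for every ball $\Omega$ centred at the origin. The sources satisfy $h=0$ and $q\in L^\infty(-1,1;L^{N/2}(\Omega))$. In particular, Theorem \ref{thm-cont} is false for $p=N/2$ in every dimension $N\ge2$.
\end{theorem}

The hypotheses (\ref{piston}) hold for linear mobilities when the displacing fluid is the more viscous one. For example, $\lambda_1=s/2$, $\lambda_2=1-s$ and $p_c=1-s$ in (\ref{physical}) give $f=s/(2-s)$, $a=s(1-s)/(2-s)$, $\beta=1/2$ and $I=\log2$. Since $h=0$, the jump in Theorem \ref{thm-jump} is caused by the transport term alone.

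The proof of Theorem \ref{thm-cont} uses De Giorgi's iteration and logarithmic estimates in the manner of \cite{Di82,DV,GL1}. The difficulty is that De Giorgi's lemma at a level $k$ near an extreme value needs the corresponding level set to have density below a threshold which tends to zero with $k$. We obtain this density in two steps. A cutoff function built from the solution at one well chosen time shows that, for a suitable $k$, the level set is moderately small at \emph{all} times. We then keep $k$ fixed and shrink the radius, which drives the time-averaged density to zero.

The pressure is eliminated in \S2, where the energy inequalities are also derived. Pointwise lower bounds are obtained in \S3. The two steps just described are carried out in \S4, which ends with the proof of Theorem \ref{thm-cont}. The front of Theorem \ref{thm-jump} is constructed in \S5, and \S6 lists some remaining questions.

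\section{Energy inequalities for $u=\varphi(s)$}

We write $Q_r(t)=B_r\times(t-r^2,t)$ and $Q_r=Q_r(0)$. Suprema, infima and oscillations are essential ones. We shall reduce (\ref{system}) to the scalar equation
\begin{equation}\label{scalar}
\Phi\,\partial_t s=\dv(K\nabla u+F),\qquad u=\varphi(s).
\end{equation}
Given $\alpha\in(0,1)$ and a field $F$ on a cylinder, extend $F$ by zero and let $[F]$ be the least constant such that
\[
\int_{B_r(y)}|F(x,t)|^2\,dx\le[F]^2r^{N-2+2\alpha}\qquad\mbox{for all }y\in\mathbb R^N,\ r>0\mbox{ and a.e. }t.
\]
The function $s(x_0+rx,t_0+r^2t)$ solves an equation of the form (\ref{scalar}) with the same $\Lambda$ and $\varphi$, and with $[F]$ multiplied by $r^\alpha$. Hence an upper bound on $[F]$ is preserved when we rescale with $r\le1$.

\begin{proposition}\label{prop-reduction}
Under the hypotheses of Theorem \ref{thm-cont}, let $B_{4d}(x_0)\subset\Omega$ with $d\le1$. Then (\ref{scalar}) holds in $B_d(x_0)\times(0,T)$ with $[F]\le C_0$, where $\alpha=\alpha(N,p,\Lambda)$ and $C_0=C_0(N,p,\Lambda,M,d)$.
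\end{proposition}

\begin{proof}
For a.e. $t$, the pressure solves the uniformly elliptic equation $-\dv(\lambda K\nabla P-e)=q$. By the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}, its norm in $C^\alpha(B_{3d}(x_0))$ is at most a constant times $1+M$. We may assume $\alpha\le2-N/p$. For $y\in B_d(x_0)$ and $r\le d$, Caccioppoli's inequality gives
\[
\int_{B_r(y)}|\nabla P|^2\le C\big(r^{N-2+2\alpha}+r^N+r^{\alpha+N-N/p}\big)\le Cr^{N-2+2\alpha}.
\]
The same estimate holds for the solution $Z(\cdot,t)\in H^1_0(B_{4d}(x_0))$ of $\Delta Z=h(\cdot,t)$. It remains to put $F=\nabla Z-f(s)V-b$.
\end{proof}

From here to Proposition \ref{prop-osc}, a \emph{solution} is a distributional solution of (\ref{scalar}) in a cylinder $B\times(t_1,t_2)$, with $0\le s\le1$, $u\in L^2(t_1,t_2;H^1(B))$ and $[F]<\infty$. We put
\[
w=u-\mu,\qquad\mbox{where $\mu$ is a constant with $0\le\mu\le u$ a.e.,}
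\]
so that $0\le w\le1$. All constants may depend on $N$, $\Lambda$ and $\alpha$. None depends on $\varphi$ or $\mu$. A time is called \emph{regular} if it is a Lebesgue point of $t\mapsto s(\cdot,t)\in L^1(B)$. Almost every time is regular.

Extend $\varphi$ to $[0,2]$ with slope one on $[1,2]$. Let $g\ge0$ be a nonincreasing Lipschitz function on $[0,\infty)$ which vanishes on $[1,\infty)$, and which is $C^1$ with $g'<0$ on the set $\{g>0\}$. Define
\[
G(s)=\int_s^2 g(\varphi(z)-\mu)\,dz.
\]
Since $\varphi'\le1$ and $g$ is nonincreasing,
\begin{equation}\label{G-bounds}
\int_w^1g(y)\,dy\le G(s)\le2g(w).
\end{equation}
It will be important that the cutoff function in the next statement need not be Lipschitz.

\begin{proposition}\label{prop-energy}
Let $\zeta\in H^1_0(B)$ with $0\le\zeta\le1$. The function $E(t)=\int\Phi G(s)\zeta^2\,dx$ coincides at all regular times with an absolutely continuous function, and
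\begin{equation}\label{energy}
E'+c\int|g'(w)||\nabla w|^2\zeta^2\le C\int_{\{g(w)>0\}}\Big(\frac{g(w)^2}{|g'(w)|}|\nabla\zeta|^2+|g'(w)||F|^2\zeta^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
We use the convexity argument of Alt and Luckhaus \cite{AL}. Let $s^\tau,w^\tau$ denote the values at time $t+\tau$. Since $G$ is convex and $G'(s)=-g(w)$,
\[
-g(w)(s^\tau-s)\le G(s^\tau)-G(s)\le-g(w^\tau)(s^\tau-s).
\]
By (\ref{scalar}), $\Phi(s^\tau-s)/\tau$ is the divergence of the average of $K\nabla w+F$ over $(t,t+\tau)$. Multiply the inequalities by $\Phi\zeta^2/\tau$ and integrate in $x$. Because $g(w)\zeta^2\in L^2(t_1,t_2;H^1_0(B))$, both outer terms converge in $L^1_{\rm loc}(t_1,t_2)$ to the same limit as $\tau\downarrow0$. Thus
\[
E'=\int(K\nabla w+F)\cdot\nabla\big(g(w)\zeta^2\big)
\]
in distributions, and Young's inequality gives (\ref{energy}). Every regular time is a Lebesgue point of $E$, whatever $g$ and $\zeta$ are, so $E$ agrees there with its continuous representative.
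\end{proof}

We need two choices of $g$. For $g=(k-w)_+$ with $0<k\le1$, we obtain
\begin{equation}\label{quadratic}
\begin{gathered}
E'+c\int|\nabla(k-w)_+|^2\zeta^2\le C\int(k-w)_+^2|\nabla\zeta|^2+C\int_{\{w<k\}}|F|^2\zeta^2,\\
\tfrac12(k-w)_+^2\le G\le2k\,\mathbf 1_{\{w<k\}}.
\end{gathered}
\end{equation}
For $g=\big(\frac1{w+k}-\frac1l\big)_+$ with $0<6k<l\le1$, we obtain
\begin{equation}\label{logarithmic}
E'+c\int\Big|\nabla\log_+\frac{l}{w+k}\Big|^2\zeta^2\le C\int|\nabla\zeta|^2+\frac{C}{k^2}\int|F|^2\zeta^2,\qquad 0\le G\le\frac2k.
\end{equation}
In the second case, (\ref{G-bounds}) also shows that $G=0$ where $w\ge l$, and that $G\ge\log(l/2k)-1>0$ where $w<k$. Integration in time gives the following consequence.

\begin{corollary}\label{cor-measure}
Let $0<6k<l\le1$, let $\tau<t$ be regular times, and let $\zeta$ be as in Proposition \ref{prop-energy}. If $\zeta=0$ a.e. on $\{w(\cdot,\tau)<l\}$, then
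\[
\int_{\{w(\cdot,t)<k\}}\zeta^2\le\frac{C}{\log(l/2k)-1}\Big((t-\tau)\int|\nabla\zeta|^2+\frac1{k^2}\int_\tau^t\!\!\int|F|^2\zeta^2\Big).
\]
\end{corollary}

Since $K$ is only measurable, the velocity need not belong to $L^r$ for any $r>N$. The following form of a lemma of Morrey \cite{Morrey} serves as a substitute.

\begin{lemma}\label{lem-trace}
For a.e. $t$, every $\chi\in H^1(\mathbb R^N)$ and every $\epsilon>0$,
\[
\int|F|^2\chi^2\le C[F]^2\Big(\epsilon^{2\alpha}\int|\nabla\chi|^2+\epsilon^{2\alpha-2}\int\chi^2\Big).
\]
\end{lemma}

\begin{proof}
Let $D$ be a cube of side $\epsilon$ and $\chi_D$ the mean of $\chi$ on $D$. For a.e. $x\in D$,
\[
|\chi(x)-\chi_D|^2\le C\Big(\int_D\frac{|\nabla\chi(y)|}{|x-y|^{N-1}}\,dy\Big)^2\le C\epsilon^\alpha\int_D\frac{|\nabla\chi(y)|^2}{|x-y|^{N-2+\alpha}}\,dy.
\]
Summation over dyadic annuli gives $\int_D|F|^2|x-y|^{2-N-\alpha}\,dx\le C[F]^2\epsilon^\alpha$ for $y\in D$. Also $\chi_D^2\int_D|F|^2\le C[F]^2\epsilon^{2\alpha-2}\int_D\chi^2$. This proves the inequality on $D$, and we sum over a tiling of $\mathbb R^N$.
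\end{proof}

\section{Lower bounds for small values of $w$}

The results of this section are adapted from the De Giorgi type lemmas and the logarithmic lemma of \cite[\S2]{GL1}. We give the proofs because of the term $F$.

\begin{lemma}\label{lem-DG}
Let $0<k\le1$.
\begin{itemize}
\item[(i)] There is $\nu(k)\in(0,1)$ such that every solution in $Q_1$ with $|\{w<k\}|\le\nu(k)$ and $[F]\le\nu(k)$ satisfies $w\ge k/2$ in $Q_{1/2}$.
\item[(ii)] There is $\nu_*\in(0,1)$, independent of $k$, with the following property. Consider a solution in $B_1\times(t_1,t_2)$ with $w(\cdot,\tau)\ge k$ in $B_1$ at a regular time $\tau$. If
\[
|\{w<k\}\cap(B_1\times(\tau,t_2))|\le\nu_*,\qquad(1+t_2-\tau)[F]^2\le\nu_*k^2,
\]
then $w\ge k/2$ in $B_{1/2}\times(\tau,t_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $[F]\le k$. Put $\rho_n=(1+2^{-n})/2$ and $k_n=k\rho_n$. Let $\zeta_n$ be a cutoff function for $B_{\rho_n}$ which equals one on $B_{\rho_{n+1}}$. In case (i), multiply it by a function of time which vanishes for $t\le-\rho_n^2$ and equals one for $t\ge-\rho_{n+1}^2$. The first derivatives of $\zeta_n$ are bounded by $C2^n$. In case (ii), we work on the time interval $(\tau,t_2)$, where $E(\tau)=0$. Define
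\[
\psi_n=\frac{(k_n-w)_+\zeta_n}{k},\qquad A_n=\{\psi_n>0\},\qquad U_n=\sup_t\int\psi_n^2+\iint|\nabla\psi_n|^2.
\]
Set $\kappa=1/k$ in case (i) and $\kappa=1$ in case (ii). By (\ref{quadratic}),
\begin{equation}\label{Un}
U_n\le C\kappa4^n|A_n|+Ck^{-2}\iint_{A_n}|F|^2.
\end{equation}

On $A_{n+1}$ we have $\psi_n\ge2^{-n-2}$, so $\chi=\min\{1,(2^{n+3}\psi_n-1)_+\}$ equals one there. The parabolic Sobolev inequality $\iint\psi_n^{2+4/N}\le CU_n^{1+2/N}$ holds with a constant independent of the time interval. Therefore
\[
\iint|\nabla\chi|^2\le C4^nU_n,\qquad|A_{n+1}|\le\iint\chi^2\le C16^nU_n^{1+2/N}.
\]
If $0<U_n\le1$, we apply Lemma \ref{lem-trace} with $\epsilon=U_n^{1/N}$ and insert the result in (\ref{Un}) for $n+1$. This gives
\[
U_{n+1}\le C\kappa\,64^nU_n^{1+2\alpha/N}.
\]
By induction, $U_n\le64^{-nN/(2\alpha)}U_0$, provided that $U_0$ is below a threshold depending only on $\kappa$. By (\ref{Un}) for $n=0$, this follows from the hypotheses if $\nu(k)$ and $\nu_*$ are small enough. Then $U_n\to0$, which is the assertion.
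\end{proof}

\begin{proposition}\label{prop-persist}
For $l,r\in(0,1)$ there are $\sigma,\delta>0$ with the following property. If a solution in $Q_1$ has $[F]\le\delta$, and $w(\cdot,\tau)\ge l$ in $B_r$ at a regular time $\tau$, then $w\ge\sigma$ in $B_{r/4}\times(\tau,0)$.
\end{proposition}

\begin{proof}
Let $\delta\le k<l/6$. Apply Corollary \ref{cor-measure} with a cutoff function for $B_r$ which equals one on $B_{r/2}$. For a.e. $t>\tau$,
\[
|\{w(\cdot,t)<k\}\cap B_{r/2}|\le\frac{C}{\log(l/2k)-1}.
\]
Rescale $B_{r/2}$ to the unit ball. The first condition in Lemma \ref{lem-DG}(ii) holds if $k=k(l,r)$ is small, and the second holds if $\delta=\delta(k,r)$ is small. We take $\sigma=k/2$.
\end{proof}

\section{Reduction of the oscillation}

Suppose that $w$ is large on a fixed fraction of every cylinder along the time axis. We first show that the set where $w$ is very small is then thin at every time.

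\begin{lemma}\label{lem-alltimes}
For $l,\nu,\theta\in(0,1)$ there are an integer $L\ge1$ and $k\in(0,l)$ with the following property. Consider a solution in a cylinder containing $B_4\times[t-L,t]$, where $t$ is regular. If $[F]\le k$ and
\begin{equation}\label{supply}
|\{w\ge l\}\cap Q_1(t-j)|\ge\nu\qquad\mbox{for }j=0,\dots,L-1,
\end{equation}
then $|\{w(\cdot,t)<k\}\cap B_1|\le\theta$.
\end{lemma}

\begin{proof}
We shall choose, in this order, $l_1<l/6$, $L=\lceil1/l_1\rceil$ and $k<l_1/6$. Put
\[
v=\log_+\frac{l}{w+l_1}.
\]
Use (\ref{logarithmic}) with $l_1$ in place of $k$, and with a cutoff function for $B_4$ which equals one on $B_2$. Since $[F]\le l_1$, we get
\[
\int_{t-L}^t\int_{B_2}|\nabla v|^2\le C(l_1^{-1}+L)\le CL.
\]
By (\ref{supply}), the times $\tau\in(t-L,t)$ with $|\{w(\cdot,\tau)\ge l\}\cap B_1|\ge\nu/2$ form a set of measure at least $\nu L/(2|B_1|)$. Hence one of them is regular and satisfies $\int_{B_2}|\nabla v(\cdot,\tau)|^2\le C/\nu$. Since $v=0$ where $w\ge l$, Poincar\'e's inequality gives $\|v(\cdot,\tau)\|_{H^1(B_2)}\le C_\nu$, with $C_\nu$ independent of $l_1$.

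Now freeze this time and define
\[
\eta(x)=\min\Big\{1,\frac{v(x,\tau)}{\log(l/2l_1)}\Big\}.
\]
Then $\eta=1$ where $w(\cdot,\tau)<l_1$. We fix $l_1=l_1(l,\nu,\theta)$ so small that $C_\nu^2/\log^2(l/2l_1)\le\theta/8$. It follows that $\|\eta\|_{H^1(B_2)}^2\le\theta/8$, and so $|\{\eta>1/2\}\cap B_2|\le\theta/2$.

Let $\zeta_0$ be a cutoff function for $B_2$ which equals one on $B_1$, and put $\zeta=(1-\eta)\zeta_0$. This function vanishes on $\{w(\cdot,\tau)<l_1\}$, satisfies $\int|\nabla\zeta|^2\le C$, and is at least $1/2$ on $B_1\cap\{\eta\le1/2\}$. Corollary \ref{cor-measure}, with $l_1$ in place of $l$, and the bound $[F]\le k$ yield
\[
|\{w(\cdot,t)<k\}\cap B_1|\le\frac\theta2+\frac{CL}{\log(l_1/2k)-1}.
\]
As $l_1$ and $L$ are already fixed, the last term is at most $\theta/2$ for small $k$.
\end{proof}

The next lemma improves this fixed smallness to the one required in Lemma \ref{lem-DG}(i), without lowering the level any further.

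\begin{lemma}\label{lem-contract}
For $l,\nu\in(0,1)$ there are $k\in(0,l)$, $r_*\in(0,1/4]$ and $\delta>0$ with the following property. If a solution in $Q_1$ has $[F]\le\delta$ and
\begin{equation}\label{supply-all}
|\{w\ge l\}\cap Q_r(t)|\ge\nu r^{N+2}\qquad\mbox{for all }r\in[r_*,\tfrac12],\ t\in[-\tfrac34,0],
\end{equation}
then $w\ge k/4$ in $Q_{r_*/2}(t_0)$ for some $t_0\in(-\frac12,0]$.
\end{lemma}

\begin{proof}
Let $0<\theta<\min\{1,|B_1|/2\}$ be a constant to be fixed below. Take $L$ and $k$ from Lemma \ref{lem-alltimes}, and put $\delta=\min\{k,\nu(k/2)\}$, where $\nu(\cdot)$ is the function in Lemma \ref{lem-DG}(i). Let $r_0\le1/4$ be a power of two with $Lr_0^2\le1/4$, and write $\psi=(k-w)_+$. By (\ref{supply-all}) and the rescaled Lemma \ref{lem-alltimes},
\[
|\{\psi(\cdot,t)>0\}\cap B_r|\le\theta r^N\qquad\mbox{for }r\in[r_*,r_0]\mbox{ and a.e. }t\in(-\tfrac12,0).
\]
Since $\psi(\cdot,t)$ vanishes on at least half of $B_r$, we have $\|\psi^2\|_{L^{N/(N-1)}(B_r)}\le C\|\nabla(\psi^2)\|_{L^1(B_r)}$. H\"older's inequality turns this into
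\begin{equation}\label{poincare}
\int_{B_r}\psi^2\le C\theta^{2/N}r^2\int_{B_r}|\nabla\psi|^2.
\end{equation}
On the other hand, (\ref{quadratic}) with a cutoff function for $B_{2r}$ gives
\begin{equation}\label{caccioppoli}
\int_{-1/2}^0\int_{B_r}|\nabla\psi|^2\le\frac C{r^2}\int_{-1/2}^0\int_{B_{2r}}\psi^2+Cr^N+Cr^{N-2+2\alpha}.
\end{equation}
Here $Cr^N$ bounds the initial value of $E$. It is the only contribution of the time derivative, and it is of lower order because the time interval does not shrink with $r$.

Let $Y(r)=r^{-N}\int_{-1/2}^0\int_{B_r}\psi^2$. By (\ref{poincare}) and (\ref{caccioppoli}),
\[
Y(r)\le C_1\theta^{2/N}\big(Y(2r)+r^{2\alpha}\big)\qquad\mbox{for }r\in[r_*,r_0],
\]
where $C_1$ depends only on $N,\Lambda,\alpha$. We fix $\theta$ so that $C_1\theta^{2/N}\le1/2$. Define $y_0=|B_1|$ and $y_j=(y_{j-1}+4^{-\alpha j})/2$. Then $y_j\to0$, and $Y(2^{-j}r_0)\le y_j$ as long as $2^{-j}r_0\ge r_*$. Choose $j$ with $8y_j\le k^2\nu(k/2)$ and set $r_*=2^{-j}r_0$. None of these choices depends on the solution.

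Divide $B_{r_*}\times(-\frac12,0)$ into $1/(2r_*^2)$ cylinders of the form $Q_{r_*}(t)$. On one of them, say $Q_{r_*}(t_0)$, the integral of $\psi^2$ is at most $2y_jr_*^{N+2}$. Therefore
\[
|\{w<k/2\}\cap Q_{r_*}(t_0)|\le8k^{-2}y_jr_*^{N+2}\le\nu(k/2)\,r_*^{N+2},
\]
and the rescaled Lemma \ref{lem-DG}(i) completes the proof.
\end{proof}

\begin{proposition}\label{prop-osc}
For every $\omega\in(0,1]$ there are $\delta,\rho,\sigma\in(0,1)$ such that every solution in $Q_1$ with $[F]\le\delta$ and $\osc_{Q_1}u\ge\omega$ satisfies
\[
\osc_{Q_\rho}u\le\osc_{Q_1}u-\sigma.
\]
\end{proposition}

\begin{proof}
Let $w=u-\inf_{Q_1}u$ and $\tilde w=\sup_{Q_1}u-u$. The function $1-s$ solves (\ref{scalar}) with $\varphi(z)$ replaced by $\varphi(1)-\varphi(1-z)$ and $F$ by $-F$. Hence all preceding results apply to $\tilde w$ as well. Put $l=\omega/2$ and $\nu=\nu(l)$, take $k,r_*,\delta$ from Lemma \ref{lem-contract}, and decrease $\delta$ so that $\delta\le\nu$.

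If (\ref{supply-all}) holds, then $w\ge k/4$ in some $Q_{r_*/2}(t_0)$. Suppose that it fails for a cylinder $Q_r(t_0)$. Since $w+\tilde w\ge2l$, we have $\{\tilde w<l\}\subset\{w\ge l\}$. Lemma \ref{lem-DG}(i) then gives $\tilde w\ge l/2\ge k/4$ in $Q_{r/2}(t_0)$, which contains $Q_{r_*/2}(t_0)$.

In both cases, one of the functions $w,\tilde w$ is at least $k/4$ in $B_{r_*/2}$ at a regular time $\tau<-r_*^2/8$. After a last decrease of $\delta$, Proposition \ref{prop-persist} bounds this function from below by some $\sigma=\sigma(\omega)>0$ in $Q_\rho$, where $\rho=r_*/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cont}]
Let $B_{4d}(x_0)\subset\Omega$ and $d^2\le t_0\le T$, with $d\le1$. Write $O(r)$ for the oscillation of $u$ over $(x_0,t_0)+Q_r$. Given $\omega\in(0,1]$, take $\delta,\rho,\sigma$ from Proposition \ref{prop-osc}, and choose $r_\omega\le d$ with $C_0r_\omega^\alpha\le\delta$. Propositions \ref{prop-reduction} and \ref{prop-osc} give, after rescaling,
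\[
O(\rho r)\le\max\{\omega,\,O(r)-\sigma\}\qquad\mbox{for }0<r\le r_\omega.
\]
Since $O\le1$, we obtain $O(\rho^nr_\omega)\le\omega$ for $n=\lceil1/\sigma\rceil$. This radius depends only on $\omega,N,p,\Lambda,M$ and $d$. Thus $u$ has a continuous representative with a modulus of the asserted kind. By (\ref{H3}), $\varphi$ is strictly increasing, so $s=\varphi^{-1}(u)$ is continuous too.

Now assume that $\Omega$ is Lipschitz and that the no-flow condition holds. Near a boundary point, $\Omega=\{x_N>\gamma(x')\}$ in suitable coordinates. The map $x\mapsto(x',x_N-\gamma(x'))$ is bi-Lipschitz with Jacobian one. It transforms (\ref{system}) into a system of the same form in a half-ball, with a larger $\Lambda$. Let $\mathcal R$ be the reflection in $\{x_N=0\}$. Extend $s,P,\Phi,q,h$ evenly, and extend $K,b,e$ by $\mathcal RK(\mathcal Rx)\mathcal R$, $\mathcal Rb(\mathcal Rx,s)$ and $\mathcal Re(\mathcal Rx,s)$. By the no-flow condition, the extension is a weak solution in the full ball. Its coefficients satisfy (\ref{H1})--(\ref{H3}), so the interior result applies.
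\end{proof}

\section{Self-similar fronts for critical sources}

For $p=N/2$, the factor $r^\alpha$ gained by rescaling is no longer available, and transport can compete with diffusion at all scales. Let $\xi$ be as in (\ref{similarity}). For $t<0$, the field
\[
V_0=-\frac{x}{2(-t)\,\xi}=-\frac{R^N}{2}(-t)^{\frac N2-1}\frac{x}{|x|^N}
\]
is divergence free away from the origin. For $s=S(\xi)$ we compute
\[
\partial_ts=\frac{N\xi S'}{2(-t)},\qquad\dv(f(s)V_0)=-\frac{N(f(S))'}{2(-t)},\qquad\Delta\varphi(s)=\frac{N^2\big(\xi^{2-2/N}(\varphi(S))'\big)'}{R^2(-t)},
\]
where primes denote derivatives in $\xi$. Hence $\partial_ts+\dv(f(s)V_0)=\Delta\varphi(s)$ holds in distributions for $x\ne0$ and $t<0$ if
\begin{equation}\label{profile}
\varepsilon\,\xi^{2-2/N}(\varphi(S))'=\xi S-\int_0^\xi S(y)\,dy-f(S),\qquad\varepsilon=\frac{2N}{R^2}.
\end{equation}
We solve (\ref{profile}) by taking the saturation as the independent variable. This device is classical for spreading fronts; see \cite{MS}.

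\begin{proposition}\label{prop-profile}
Under the hypotheses of Theorem \ref{thm-jump}, there are $0<\xi_0<1<\xi_1$ and a continuous nondecreasing function $S$, equal to $0$ on $[0,\xi_0]$ and to $1$ on $[\xi_1,\infty)$, such that $\varphi(S)\in C^1$ and (\ref{profile}) holds on $(0,\infty)$.
\end{proposition}

\begin{proof}
The assumption on $R$ means that $\varepsilon\le\beta^2/(9I)$. Consider the closed convex set
\[
\mathcal K=\Big\{X\in C[0,1]:\ X\mbox{ is nondecreasing},\ \int_0^1X=1,\ X(1)-X(0)\le\frac\beta2\Big\}.
\]
Its elements take values in $[\frac12,\frac32]$. For $X\in\mathcal K$, put $m_X(z)=\int_0^zX-f(z)$, so that $m_X(0)=m_X(1)=0$. We have
\[
z-\int_0^zX=z(1-z)\Big(\frac1{1-z}\int_z^1X-\frac1z\int_0^zX\Big)\le\frac\beta2z(1-z).
\]
Together with (\ref{piston}), this gives $m_X(z)\ge\frac\beta2z(1-z)$.

Let $\mathcal TX$ be the absolutely continuous function with mean one and derivative
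\[
(\mathcal TX)'(z)=\frac{\varepsilon X(z)^{2-2/N}a(z)}{m_X(z)}.
\]
Then
\[
0<(\mathcal TX)'(z)\le\frac{9\varepsilon}{2\beta}\,\frac{a(z)}{z(1-z)}\qquad\mbox{a.e.}
\]
The integral of the right-hand side is $9\varepsilon I/(2\beta)\le\beta/2$, so $\mathcal T$ maps $\mathcal K$ into itself. The same bound shows that $\mathcal T(\mathcal K)$ is equicontinuous and, by dominated convergence, that $\mathcal T$ is continuous. Schauder's theorem provides a fixed point $X$.

This function is strictly increasing and has mean one. Put $\xi_0=X(0)$ and $\xi_1=X(1)$. Let $S$ be the inverse of $X$, extended by $0$ on the left and by $1$ on the right. Integrating the identity $\varepsilon a=X^{2/N-2}m_XX'$ and substituting $y=X(z)$, we find
\[
\varepsilon\,\varphi(S(\xi))=\int_{\xi_0}^\xi y^{2/N-2}m_X(S(y))\,dy.
\]
This holds for all $\xi>0$ because $m_X(0)=m_X(1)=0$. Hence $\varphi(S)\in C^1$, and the left-hand side of (\ref{profile}) equals $m_X(S)$. So does the right-hand side, by the identity $\int_0^{S(\xi)}X=\xi S(\xi)-\int_0^\xi S$ for inverse functions.
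\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-jump}]
Take $S$ from Proposition \ref{prop-profile} and define $s$ by (\ref{similarity}). Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,\xi_0/2]$ and $\chi=1$ on $[\xi_0,\infty)$. For $t<0$, put
\[
V=\chi(\xi)V_0,\qquad q=\dv V=-\frac{N\chi'(\xi)}{2(-t)}.
\]
Let $P$ be the radial function which vanishes on $|x|=1$ and satisfies $\nabla P=-V/\lambda(s)$. For $t\ge0$, put $V=0$ and $P=q=0$.

The norm of $q(\cdot,t)$ in $L^{N/2}(\mathbb R^N)$ does not depend on $t<0$. Moreover,
\[
|V|+|\nabla P|+|\nabla\varphi(s)|\le\frac{C}{|x|+\sqrt{|t|}},\qquad|P|\le C\big|\log|x|\big|,
\]
so $(s,P)$ has the integrability required of a weak solution.

For $t<0$ we have $f(s)V=f(s)V_0$, and $s$ vanishes near $x=0$. By (\ref{profile}), the first equation of (\ref{system}) holds with $h=0$ in $\mathbb R^N\times(-\infty,0)$. It holds trivially for $t>0$. Finally, $s(\cdot,t)-1\to0$ in $L^1(\mathbb R^N)$ as $t\uparrow0$, so the equation holds across $t=0$.

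Every neighbourhood of $(0,0)$ contains an open set on which $s=0$ and another on which $s=1$. Thus $s$ has no continuous representative.
\end{proof}

\begin{remark}
For $N=2$, the field $V_0=-R^2x/(2|x|^2)$ does not depend on time, and $\dv V_0=-\pi R^2\delta_0$. The same function $s$ then solves the saturation equation of (\ref{system}) with $V=V_0$ for all times and with the usual production term $h=-\pi R^2f(s(0,t))\delta_0$. At a point well with a large constant rate, the produced fluid can therefore change instantly from one pure phase to the other, in spite of capillarity.
\end{remark}

\begin{remark}
If $f\ge0$ is Lipschitz, such a front needs degeneracy at both end points. Indeed, let $X>0$ be increasing on $(0,1)$ with mean one, and suppose that $m_X>0$ and $\varepsilon a=X^{2/N-2}m_XX'$ there. Then
\[
m_X(z)\le zX(z),\qquad m_X(z)\le(\mathrm{Lip}\,f-X(z))(1-z).
\]
The second inequality shows that $X$ is bounded. Hence $\varepsilon a/z\le X^{2/N-1}X'$ is integrable near $0$, and $\varepsilon a/(1-z)\le(\mathrm{Lip}\,f)X^{2/N-2}X'$ is integrable near $1$. That is, $I<\infty$.
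\end{remark}

\section{Conclusion}

Under (\ref{H1})--(\ref{H3}), neither rough rock properties nor the degeneracy of the capillary diffusivity can produce a discontinuous saturation when the sources are bounded in $L^p$ with $p>N/2$. The estimate for $\varphi(s)$ does not involve the shape of $a$ or $f$. At $p=N/2$ the double degeneracy has a visible effect. It allows a transition layer between the two pure phases whose width shrinks to zero together with its radius.

Three questions are not addressed here. The first is whether the saturation is continuous at a planar well when $f$ is S-shaped, so that (\ref{piston}) fails. The second concerns media in which the mobilities and the capillary pressure curve themselves jump in $x$. There is then no single global pressure, and the natural candidate for continuity is the capillary pressure. The third is the optimal modulus of continuity in Theorem \ref{thm-cont}, which we have made no attempt to find.

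\end{document}
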